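\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{A Simpler Algorithm for Dual-Failure Replacement Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an unweighted directed graph on $n$ vertices with terminals $s,t$. The dual-failure replacement paths problem asks for the distance from $s$ to $t$ after the deletion of each pair of edges.

Chechik and Zhang [ICALP 2024] gave the first truly subcubic combinatorial algorithm for this problem, with runtime $\tO(n^{3-1/18})$. Harada and Terao [2026] simplified it and reduced the runtime to $\tO(n^{11/4})$, using algorithms for two other replacement paths problems as black boxes.

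We obtain the runtime $\tO(n^{11/4})$ by a short, self-contained argument. One sketch graph, used first for single failures and then for pairs, reduces the problem to breadth-first search and Dijkstra's algorithm. The proof needs no structure theory of replacement paths, and it does not distinguish whether one or both failures lie on the shortest $st$-path.
\end{abstract}

\section{Introduction}

A replacement path is a shortest path that remains available after some edges have been lost. Formally, we are given a digraph $G=(V,E)$ with $n$ vertices and $m$ edges and two terminals $s,t$, and we want $\dist(s,t,G\setminus F)$ for every small set $F\subseteq E$. This paper concerns unweighted digraphs and \emph{combinatorial} algorithms, meaning those that make no use of fast matrix multiplication.

For one failure, Roditty and Zwick \cite{RZ12} gave an algorithm with runtime $\tO(m\sqrt n)$. A polynomial improvement would refute the combinatorial Boolean matrix multiplication conjecture \cite{VW18}.

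For two failures, Vassilevska Williams, Woldeghebriel and Xu \cite{VWX22} gave an $\tO(n^3)$ algorithm that also handles edge weights. Under the same conjecture, they proved a lower bound of $n^{8/3-o(1)}$ for combinatorial algorithms on unweighted digraphs. Chechik and Zhang \cite{CZ24a} broke the cubic barrier with runtime $\tO(n^{3-1/18})$. Recently, Harada and Terao \cite{HT26a} found a simpler algorithm with runtime $\tO(n^{11/4})$.

Both subcubic algorithms are organized around a fixed shortest $st$-path and the shape of replacement paths relative to it. Chechik and Zhang go through a long list of cases and repeatedly call the single-source replacement paths algorithm of \cite{CM20}. Harada and Terao cut the graph along BFS layers and call two subroutines: the multiple-source replacement paths algorithm of Harada and Izumi \cite{HI26}, and the cubic weighted algorithm of \cite{VWX22}.

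\subsection{Our results}

We give a direct proof of the following theorem.

\begin{theorem}\label{main}
Let $G=(V,E)$ be a simple unweighted digraph on $n$ vertices, and let $s,t\in V$. There is a randomized algorithm, using no fast matrix multiplication, that runs in $\tO(n^{11/4})$ time and with high probability computes $\dist(s,t,G\setminus\{f_1,f_2\})$ for all $f_1,f_2\in E$.
\end{theorem}

There can be $\Theta(n^4)$ pairs of edges, so, as in the earlier work, the output is a list of $O(n^2)$ values that determines all the others. In our case any requested distance can be read off in constant time.

Since $11/4<3-1/18$, Theorem~\ref{main} implies the main theorem of Chechik and Zhang \cite[Theorem~1.1]{CZ24a}. We do not treat their secondary result on algebraic algorithms. The exponent $11/4$ is that of \cite{HT26a}, and our contribution is the proof. It uses no replacement paths algorithm as a black box, and it needs no canonical paths, tie-breaking, or decomposition of the graph.

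\subsection{Other related works}

Our starting point is the one-failure algorithm of Harada and Izumi \cite{HI26}, which builds on the auxiliary graph and multiscale sampling of Gupta, Jain and Modi \cite{GJM20}. For a single failure, our sketch graph is essentially theirs, and Section~\ref{one} reproves the case of their theorem that we need. The idea of counting failure sets by their positions near the ends of successive replacement paths, and passing to random pivots otherwise, appears in the fault-tolerant preservers of Bodwin, Grandoni, Parter and Vassilevska Williams \cite{BGPV17}. What we add is the two-failure version of the sketch graph, and the observation that a backward search from $t$ explores little of it.

Dual failures have also been studied in undirected graphs \cite{NV26} and with approximation \cite{CZ24b}. For weighted digraphs, a simple $O(n^3)$ algorithm was given in \cite{HT26b}.

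\subsection{Subcubic combinatorial algorithm from one sketch graph}

\subsubsection{Forgetting a distant failure}

To find the distance to a vertex $v$ in $G\setminus F$, we could examine all in-edges of $v$. We can afford this only about $n^{3/4}$ times per vertex. Suppose, however, that a failed edge lies at distance $r$ before $v$. Then it is irrelevant to paths of at most $r$ edges that end at $v$. Moreover, the last $r$ edges of the replacement path meet a random set of $\tO(n/r)$ pivots. So we may replace the in-edges of $v$ by shortcuts from these pivots, whose weights are distances under \emph{fewer} failures. Doing this wherever $r$ is large gives the sketch graph.

\subsubsection{Searching backward from $t$}

There are up to $n^2$ relevant pairs of failures, so we cannot build all their sketch graphs. Instead, we search each one backward from $t$ and generate edges on demand. The search moves from pivot to pivot until it meets a pivot that has kept its original in-edges. A count shows that this happens for only $\tO(n^{3/2})$ pairs, and for so few pairs we can afford to visit every vertex.

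\subsection{Organization}

Section~\ref{sketch} defines the sketch graph. Section~\ref{one} applies it to one failure and Section~\ref{two} to two failures.

\section{Preliminaries}

We write $\dist(u,v,X)$ for the distance from $u$ to $v$ in a graph $X$, and $\tO(\cdot)$ hides polylogarithmic factors in $n$. Set $L=\lceil n^{1/4}\rceil$, and assume that $n$ is large enough that $L^3\le n$.

\subsection{Shortest paths trees}

Let $T_z$ denote a shortest paths tree from $z$ in $G$, and $T_{z,f}$ one in $G\setminus\{f\}$. Any such trees will do. For a tree $T$, let $T[v]$ be the path from the root to $v$; if $v$ is unreachable, we regard $T[v]$ as having no edges. The \emph{offset} of an edge $f$ on $T[v]$ is the number of edges of $T[v]$ that come after $f$.

An edge $(x,y)$ lies on $T[v]$ exactly when $x$ is the parent of $y$ and $v$ is in the subtree of $y$. Its offset is then the difference between the depths of $v$ and $y$. So after one traversal of $T$, we can test membership and compute offsets in constant time.

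\subsection{Random pivots}

Draw independent uniformly random vertices $p_1,p_2,\ldots$, and for each integer $1\le r\le n$ let
\[
U_r=\{s,t\}\cup\{p_i \mid i\le \lceil 10\,n\ln n/r\rceil\}.
\]
Thus $U_1\supseteq U_2\supseteq\cdots\supseteq U_n$ and $|U_r|=\tO(n/r)$.

\begin{lemma}\label{hit}
With probability at least $1-n^{-3}$, the following holds for all $z,v\in V$, all $F\subseteq E$ with $|F|\le2$, and all integers $r$ with $1\le r\le\dist(z,v,G\setminus F)<\infty$. Some shortest path from $z$ to $v$ in $G\setminus F$ contains a pivot $p\in U_r\setminus\{v\}$ with $\dist(p,v,G\setminus F)\le r$.
\end{lemma}

\begin{proof}
Before sampling, fix a shortest path for each $(z,v,F)$. The $r$ vertices just before $v$ on this path all miss $U_r$ with probability at most $(1-r/n)^{10n\ln n/r}\le n^{-10}$. There are at most $n^7$ choices of $(z,v,F,r)$.
\end{proof}

From now on we assume that this event holds. The rest of the argument is deterministic. Because the lemma covers every $r$, it does not matter that our trees will depend on the pivots.

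\section{A sketch graph for one or two failures}\label{sketch}

Fix a source $z$ and a set $F$ of one or two edges. Assume that we have $T_z$ and, if $|F|=2$, the trees $T_{z,f}$ for $f\in E(T_z)$. We construct a weighted graph $H_{z,F}$ with the following property.

\begin{lemma}\label{exact}
For every $v\in V$, we have $\dist(z,v,H_{z,F})=\dist(z,v,G\setminus F)$.
\end{lemma}

\begin{definition}
The set $F$ \emph{affects} a vertex $v$ if its edges can be ordered so that the first one, $f_1$, lies on $T_z[v]$, and the second one, $f_2$ (if present), lies on $T_{z,f_1}[v]$. If both orders work, choose one by any fixed rule. Let $\lambda_i$ be the offset of $f_i$ on its path. The \emph{radius} of an affected vertex $v$ is
\[
r=\begin{cases}
\max_i\lambda_i & \text{if }\max_i\lambda_i\ge L^2,\\
\min_i\lambda_i & \text{otherwise.}
\end{cases}
\]
An affected vertex is \emph{near} if $r<L$, and \emph{far} if $r\ge L$.
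\end{definition}

All of this can be evaluated in constant time. We record two consequences of the definition.
\begin{enumerate}[(A),leftmargin=*]
\item For fixed $z$ and $v$, the offsets determine $F$. Indeed, $\lambda_1$ identifies $f_1$ on $T_z[v]$, and then $\lambda_2$ identifies $f_2$ on $T_{z,f_1}[v]$.

\item If $v$ is not affected, then either $T_z[v]$ avoids $F$, or $|F|=2$ and $T_z[v]$ contains some $f\in F$ for which $T_{z,f}[v]$ avoids $F$. Accordingly, $\dist(z,v,G\setminus F)$ equals $\dist(z,v,G)$ or $\dist(z,v,G\setminus\{f\})$. This includes the case that the latter distance is infinite.
\end{enumerate}

\paragraph{Construction.} The graph $H_{z,F}$ is defined as follows.
\begin{itemize}[leftmargin=*]
\item \textbf{Vertices.} The vertex set is $V$.

\item \textbf{Edges.} No edge enters $z$. The edges entering $v\ne z$ are of one of three types.
\begin{enumerate}[(i),leftmargin=*]
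\item If $v$ is not affected, add the edge $(z,v)$ with weight $\dist(z,v,G\setminus F)$, provided that this is finite. The weight is obtained from (B).

\item If $v$ is near, add every edge of $G\setminus F$ that enters $v$, with weight $1$.

\item If $v$ is far with radius $r$, let $F_v=\{f_i\mid\lambda_i<r\}$. For each $p\in U_r\setminus\{v\}$ with $\dist(p,v,G\setminus F_v)\le r$, add the edge $(p,v)$ with this distance as its weight.
\end{enumerate}
\end{itemize}
Since $r$ is one of the offsets, $F_v$ is a proper subset of $F$. If $r<L^2$, then $r$ is the smallest offset and $F_v=\emptyset$. Hence type (iii) uses only failure-free distances from $U_L$ and, when $|F|=2$, one-failure distances from $U_{L^2}$.

\paragraph{Runtime.} Let $\cost(v,F)$ be $1$, $n$ or $|U_r|$ according to whether $v$ is unaffected, near, or far with radius $r$. If the required distances can be looked up in constant time, then the edges entering $v$ can be listed in $O(\cost(v,F))$ time.

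\paragraph{Correctness.} We first check that it is safe to forget the failures outside $F_v$.

\begin{claim}\label{safe}
Let $v$ be far with radius $r$. If a path $\rho$ ends at $v$, has at most $r$ edges, and avoids $F_v$, then it avoids $F$.
\end{claim}

\begin{proof}
Otherwise, let $i$ be the smallest index such that $f_i$ is on $\rho$. Since $f_i\notin F_v$, we have $\lambda_i\ge r$. The path $\rho$ lies in the graph $G\setminus\{f_j\mid j<i\}$. The offset $\lambda_i$ was measured along a shortest path of this graph, so it equals the distance in this graph from the head of $f_i$ to $v$. Thus $\rho$ has at least $\lambda_i+1>r$ edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exact}]
The weight of each edge of $H_{z,F}$ is the length of a path in $G\setminus F$ with the same endpoints; for type (iii) this is Claim~\ref{safe}. So $H_{z,F}$ never underestimates a distance.

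For the other direction, we use induction on $d=\dist(z,v,G\setminus F)<\infty$. The case $v=z$ is trivial. If $v$ is not affected, use its type (i) edge. If $v$ is near, then $H_{z,F}$ contains the last edge of a shortest path to $v$ in $G\setminus F$, and we apply the induction hypothesis to the tail of that edge.

Suppose that $v$ is far with radius $r$. Then $r$ is an offset on a shortest path from $z$ to $v$ in a supergraph of $G\setminus F$, so $r\le d$. Lemma~\ref{hit} gives a pivot $p\in U_r\setminus\{v\}$ with
\[
\dist(z,p,G\setminus F)+\dist(p,v,G\setminus F)=d
\qquad\text{and}\qquad
\dist(p,v,G\setminus F)\le r.
\]
As $F_v\subseteq F$, the edge $(p,v)$ is present in $H_{z,F}$ with weight at most $\dist(p,v,G\setminus F)$. The induction hypothesis for $p$ completes the proof.
\end{proof}

\section{One failure from many sources}\label{one}

This section computes the distances and trees needed to handle two failures.

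\begin{lemma}\label{onefail}
In $\tO(n^3/L)$ time we can compute the following, so that each distance can be looked up in constant time.
\begin{enumerate}[(a),leftmargin=*]
\item For all $p\in U_L$, a tree $T_p$ and all distances $\dist(p,v,G)$.
\item For all $z\in U_{L^2}$, the trees $T_{z,f}$ for $f\in E(T_z)$, and all distances $\dist(z,v,G\setminus\{f\})$ for $v\in V$ and $f\in E$.
\end{enumerate}
\end{lemma}

\paragraph{Algorithm.} Run BFS from every vertex of $U_L$. This gives (a), and with it all edge weights of $H_{z,\{f\}}$ for $z\in U_{L^2}$. For each $z\in U_{L^2}$ and $f\in E(T_z)$, build $H_{z,\{f\}}$ and run Dijkstra's algorithm from $z$. Store the distances in a table indexed by $z$, the head of $f$, and $v$. The failure of an edge outside $T_z$ changes no distance from $z$.

\paragraph{Runtime.} The BFS computations take $O(n^2|U_L|)=\tO(n^3/L)$ time. Now fix $z$ and $v$. For a single failure the radius equals the offset, so by (A) each radius occurs for at most one edge $f$. Therefore
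\[
\sum_{f\in E(T_z)}\cost(v,\{f\})\le n+Ln+\sum_{r=L}^{n}|U_r|=\tO(nL).
\]
Summing over the $\tO(n/L^2)$ sources $z$ and the $n$ vertices $v$ gives $\tO(n^3/L)$.

\paragraph{Correctness.} The distances are exact by Lemma~\ref{exact}. To obtain $T_{z,f}$, consider a reachable vertex $v\ne z$ and the edge $(p,v)$ through which Dijkstra's algorithm reaches it. This edge represents a path of the same length in $G\setminus\{f\}$: the edge itself for type (ii), and $T_p[v]$ for types (i) and (iii). The last edge of that path is therefore the last edge of a shortest path from $z$ to $v$ in $G\setminus\{f\}$, and we make it the parent edge of $v$. Each parent is one step closer to $z$ than its child, so these edges form a shortest paths tree.

\section{Two failures from $s$ to $t$}\label{two}

From now on the source is $s$, and a \emph{pair} is a set of two edges. Since $s\in U_{L^2}$, Lemma~\ref{onefail} supplies all the trees and weights used by the graphs $H_{s,F}$.

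\begin{lemma}\label{twofail}
Given the output of Lemma~\ref{onefail}, we can compute $\dist(s,t,G\setminus F)$ for all pairs $F$ that affect $t$ in total time $\tO(n^2L^3+n^3/L)$.
\end{lemma}

\paragraph{Algorithm.} List the at most $n^2$ pairs that affect $t$, by choosing $f_1$ on $T_s[t]$ and $f_2$ on $T_{s,f_1}[t]$. For each such pair $F$, run Dijkstra's algorithm from $t$ along the reversed edges of $H_{s,F}$. Generate the edges entering a vertex only when the search visits that vertex. Keep the labels in a balanced search tree, so that vertices that are never reached cost nothing.

\paragraph{Runtime.} Up to logarithmic factors, the runtime is the sum of $\cost(v,F)$ over all \emph{visits} $(v,F)$, where $v$ is visited by the search for $F$. We bound it using two claims.

\begin{claim}\label{count}
Each vertex $v$ is near for at most $4L^3$ pairs. Moreover, for $L^3\le D\le n$, the sum of $\cost(v,F)$ over all pairs $F$ that affect $v$ with radius at most $D$ is $\tO(nD)$.
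\end{claim}

\begin{proof}
If the radius is $r$, then one offset equals $r$. The other is less than $L^2$ when $r<L^2$, and at most $r$ otherwise; in both cases it is less than $r+L^2$. By (A), at most $2(r+L^2)$ pairs give $v$ radius $r$. Summing over $0\le r<L$ proves the first statement. The sum of the costs is then at most
\[
4L^3\cdot n+\sum_{r=L}^{D}2(r+L^2)\,|U_r|=\tO(nL^3+nD+nL^2)=\tO(nD).\qedhere
\]
\end{proof}

\begin{claim}\label{stay}
At most $4L^3|U_L|$ of the searches visit a vertex outside $U_L$.
\end{claim}

\begin{proof}
Each search starts at $t\in U_L$. Edges of types (i) and (iii) have their tails in $U_L$. So the search for $F$ can leave $U_L$ only if some vertex of $U_L$ is near for $F$. By Claim~\ref{count}, each vertex of $U_L$ is near for at most $4L^3$ pairs.
\end{proof}

Every visit falls into at least one of the following groups.
\begin{itemize}[leftmargin=*]
\item \textbf{Visits of radius at most $L^3$.} By Claim~\ref{count} with $D=L^3$, these cost $\tO(nL^3)$ per vertex, and $\tO(n^2L^3)$ in total.

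\item \textbf{Visits to $U_L$.} Fix $v\in U_L$. The pairs that affect $v$ cost $\tO(n^2)$ together, by Claim~\ref{count} with $D=n$. Each of the at most $n^2$ other searches spends cost $1$ at $v$. The total is $\tO(n^2|U_L|)$.

\item \textbf{All remaining visits.} These are outside $U_L$, so by Claim~\ref{stay} there are at most $4L^3|U_L|\cdot n$ of them. In each one, the vertex is unaffected or has radius greater than $L^3$, so the cost is at most $|U_{L^3}|=\tO(n/L^3)$. The total is again $\tO(n^2|U_L|)$.
\end{itemize}
Since $|U_L|=\tO(n/L)$, the runtime is $\tO(n^2L^3+n^3/L)$.

\paragraph{Correctness.} The search for $F$ returns $\dist(s,t,H_{s,F})$, which equals $\dist(s,t,G\setminus F)$ by Lemma~\ref{exact}.

\subsection*{Proof of Theorem~\ref{main}}

Apply Lemma~\ref{onefail} and then Lemma~\ref{twofail}. With $L=\lceil n^{1/4}\rceil$, the runtime is
\[
\tO(n^2L^3+n^3/L)=\tO(n^{11/4}).
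\]
By (A), we can store the results of Lemma~\ref{twofail} in an $n\times n$ table indexed by the offsets $(\lambda_1,\lambda_2)$ for the vertex $t$. A pair that affects $t$ is answered from this table, and any other pair is answered by (B). The case $f_1=f_2$ is covered by Lemma~\ref{onefail}. Each lookup takes constant time.

All answers are correct whenever the event of Lemma~\ref{hit} holds, which happens with probability at least $1-n^{-3}$. Stopping the algorithm if it exceeds the stated time bound makes that bound hold in every execution. \qed

\begin{thebibliography}{BGPV17}

\bibitem[BGPV17]{BGPV17}
Greg Bodwin, Fabrizio Grandoni, Merav Parter, and Virginia Vassilevska Williams.
Preserving distances in very faulty graphs.
In \emph{ICALP}, 2017. arXiv:1703.10293.

\bibitem[CM20]{CM20}
Shiri Chechik and Ofer Magen.
Near optimal algorithm for the directed single source replacement paths problem.
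In \emph{ICALP}, 2020. arXiv:2004.13673.

\bibitem[CZ24a]{CZ24a}
Shiri Chechik and Tianyi Zhang.
Faster algorithms for dual-failure replacement paths.
In \emph{ICALP}, pages 41:1--41:20, 2024. Theorem numbering follows arXiv:2404.13907.

\bibitem[CZ24b]{CZ24b}
Shiri Chechik and Tianyi Zhang.
Nearly optimal approximate dual-failure replacement paths.
In \emph{SODA}, pages 2568--2596, 2024.

\bibitem[GJM20]{GJM20}
Manoj Gupta, Rahul Jain, and Nitiksha Modi.
Multiple source replacement path problem.
In \emph{PODC}, 2020. arXiv:2005.09262.

\bibitem[HI26]{HI26}
Kaito Harada and Taisuke Izumi.
A simple algorithm for the directed multiple source replacement paths problem.
arXiv:2608.16615, 2026.

\bibitem[HT26a]{HT26a}
Kaito Harada \textcircled{r} Tatsuya Terao.
Simplified and faster algorithms for the directed single/dual-failure replacement paths via modulo-layer hitting sets.
arXiv:2610.24817, 2026.

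\bibitem[HT26b]{HT26b}
Kaito Harada \textcircled{r} Tatsuya Terao.
A simple optimal algorithm for directed multi-failure replacement paths.
arXiv:2611.29061, 2026.

\bibitem[NV26]{NV26}
Jakob Nogler and Virginia Vassilevska Williams.
Undirected replacement paths: Dual fault reduces to single source.
In \emph{ICALP}, 2026. arXiv:2605.02114.

\bibitem[RZ12]{RZ12}
Liam Roditty and Uri Zwick.
Replacement paths and $k$ simple shortest paths in unweighted directed graphs.
\emph{ACM Transactions on Algorithms}, 8(4):33:1--33:11, 2012.

\bibitem[VW18]{VW18}
Virginia Vassilevska Williams and R.~Ryan Williams.
Subcubic equivalences between path, matrix, and triangle problems.
\emph{Journal of the ACM}, 65(5), 2018.

\bibitem[VWX22]{VWX22}
Virginia Vassilevska Williams, Eyob Woldeghebriel, and Yinzhan Xu.
Algorithms and lower bounds for replacement paths under multiple edge failures.
In \emph{FOCS}, pages 907--918, 2022. arXiv:2209.07016.

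\end{thebibliography}

\end{document}
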